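\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{ThmTensor}{Theorem 3.1.1}
\newtheorem*{ThmSchur}{Theorem 3.2.2}
\newtheorem*{ThmEnd}{Theorems 2.1.1 and 2.2.1}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}

\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Be}{\B_{\e}}
\newcommand{\BeE}{\B_{\e,E}}
\newcommand{\Bcris}{\B_{\mathrm{cris}}}
\newcommand{\BcrisE}{\B_{\mathrm{cris},E}}
\newcommand{\Bst}{\B_{\mathrm{st}}}
\newcommand{\BdR}{\B_{\dR}}
\newcommand{\BHT}{\B_{\mathrm{HT}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Schur}{Schur}
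\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title[Admissible tensor products and matrix algebras]{Admissible tensor products and matrix algebras in $p$-adic Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Matteo showed that when a tensor product of two non-zero $B$-pairs is Hodge-Tate, de Rham, semi-stable or crystalline, the factors acquire the same property after opposite twists by a character. He also proved the analogous result for Schur functors. We give a short proof of these theorems, based on the matrix algebra formed by the periods of $\End(W)$. It does not use Sen's operator, the classification of $\BdR$-representations, or the $p$-adic monodromy theorem.
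\end{abstract}

\maketitle

\section*{Introduction}

Fix finite extensions $K$ and $E$ of $\Qp$, and write $G_K=\Gal(\Qpbar/K)$. Berger's category of $B^{\otimes E}_{|K}$-pairs is a tensor category which contains the $E$-linear representations of $G_K$. Its objects are called Hodge-Tate, de Rham, semi-stable or crystalline when they are admissible for the period ring $\BHT$, $\BdR$, $\Bst$ or $\Bcris$ respectively. Throughout this note, $\B$ stands for any one of these four rings. Our purpose is to give a simpler proof of the following two theorems of Di Matteo \cite{DM13}.

\begin{ThmTensor}
Suppose that the tensor product of two non-zero $B^{\otimes E}_{|K}$-pairs $W$ and $W'$ is $\B$-admissible. Then $W(\mu^{-1})$ and $W'(\mu)$ are $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{ThmTensor}

For a partition $u=(u_1\geq\dots\geq u_r>0)$, let $r(u)$ be $r+1$ if all the parts are equal, and $r$ otherwise. Thus $r(u)=2$ for $\Sym^n$ and $r(u)=n+1$ for $\Lambda^n$.

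\begin{ThmSchur}
Suppose that $W$ is a $B^{\otimes E}_{|K}$-pair of rank at least $r(u)$ and that $\Schur^u(W)$ is $\B$-admissible. Then $W(\mu^{-1})$ is $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{ThmSchur}

Since crystalline $\Rightarrow$ semi-stable $\Rightarrow$ de Rham $\Rightarrow$ Hodge-Tate, a character chosen for the strongest available property also works for the weaker ones. The statements above therefore contain theorems 2.3.2, 2.4.2, 3.2.1 and 3.3.2 of \cite{DM13}. The last two of those assume potential semi-stability, which plays no role here.

In both situations, linear algebra shows that $\End(W)=W\otimes W^*$ is $\B$-admissible. Everything then follows from one statement.

\begin{ThmEnd}
Suppose that $W$ is a non-zero $B^{\otimes E}_{|K}$-pair and that $\End(W)$ is $\B$-admissible. Then $W(\mu^{-1})$ is $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
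\end{ThmEnd}

The idea is that, for $E$ large enough, the periods of $\End(W)$ form a matrix algebra. Over $\B$, this algebra cuts $W$ into $d$ copies of a single line, and it remains to find an eigenvector of $G_K$ on that line. Over $\BHT$ and $\BdR$, we take a $d$-th root of an eigenvector in the determinant. Over $\Bst$ and $\Bcris$, a Frobenius eigenvector of rank one in the matrix algebra descends the line to $\Be$. Apart from the basic properties of the period rings, the only inputs from $p$-adic Hodge theory are the periods of Lubin-Tate characters and the B\'ezout property of $\Be\otimes_{\Qp}E$.

The proof in \cite{DM13} uses Sen's theory, Fontaine's classification of $\Cp$- and $\BdR$-representations and, for Schur functors, the Littlewood-Richardson rule and computations with tableaux. It reaches the semi-stable and crystalline cases from the de Rham case, through the $p$-adic monodromy theorem. For $p$-adic representations, Xiao \cite{Xia} simplified the passage from Hodge-Tate to de Rham factors. Again for representations, the statement about $\End(W)$ is the case $\GL_d\to\PGL_d$ of the lifting results of Wintenberger \cite{Win95}, Conrad \cite{Con11} and Patrikis \cite{Pat19}. We use none of these results, but two of our ingredients have precedents. The passage to $\End(W)$ occurs in the work of Berger and Di Matteo \cite{BDM} and of Conti \cite{Cti21} on trianguline representations, and \cite{BDM} also uses equivariant endomorphisms to produce sub-objects of $\Be$-representations. Lemma \ref{line} is a variant of Nakamura's classification of rank one $B$-pairs \cite{Nak09}, and we prove it by the method of \cite[\S 2]{BDM}. The contribution of this note is the pair of arguments in section 2.

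\section{Notation and generalities}

\subsection{Period rings}\label{rings}
Let $K_0$ be the maximal unramified subfield of $K$, let $\chi$ be the cyclotomic character and let $t\in\Bcris^\times$ be its usual period. It is convenient to take $\BHT=\Cp(\!(t)\!)$ and $\BHT^+=\Cp[\![t]\!]$. We put $\Be=\Bcris^{\varphi=1}$. A subscript $E$ on a ring means $\otimes_{\Qp}E$, and all operators are extended $E$-linearly. Characters are continuous. We use the following known facts.

\begin{itemize}
\item[(a)] The ring $\B$ is a domain, and $(\Frac\B)^{G_K}=\B^{G_K}$. This field is $K$ for $\BHT$ and $\BdR$, and $K_0$ for $\Bst$ and $\Bcris$. The rings $\BHT^+$ and $\BdR^+$ are complete discrete valuation rings containing $\Qpbar$, with uniformizer $t$ and residue field $\Cp$. We have $\Bcris=\Bst^{N=0}\subset\Bst\subset\BdR$ and $\Be\cap\BdR^+=\Qp$. The operators $\varphi$ and $N$ commute with the Galois action, $N\varphi=p\varphi N$, and $\varphi(t)=pt$. See \cite{Tat67}, \cite{Fon94a} and \cite{Fon94b}.

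\item[(b)] The ring $\BeE$ is a B\'ezout domain \cite[lemma 1.6]{Nak09}. Hence finitely generated submodules of free $\BeE$-modules are free.

\item[(c)] If $E/\Qp$ is Galois, a Lubin-Tate character $\chi_E:G_E\to E^\times$ is crystalline, of Hodge-Tate weight $1$ at the identity embedding of $E$ and $0$ at the others (see \cite[\S 9]{Col02} or \cite[\S 2]{BDM}). In other words, there is $\omega\in\BcrisE^\times$ with $g(\omega)=\chi_E(g)\omega$ for $g\in G_E$, whose image in $\B_{\dR,E}=\prod_{h:E\to\Qpbar}\BdR$ has $t$-adic valuation $1$ at $h=\Id$ and $0$ elsewhere.
\end{itemize}

A \emph{$\B_E$-representation} is a finite free $\B_E$-module $X$ with a semi-linear action of $G_K$. Put $R=\B^{G_K}\otimes_{\Qp}E$, a product of fields. It is a standard consequence of the first assertion of (a) that $\B_E\otimes_R X^{G_K}\to X$ is injective. We call $X$ \emph{trivial} if this map is bijective, that is, if $X$ is generated by its invariants. Quotients, tensor products and duals of trivial representations are therefore trivial.

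\subsection{$B^{\otimes E}_{|K}$-pairs}
A $B^{\otimes E}_{|K}$-pair $W$ consists of a finite free $\BeE$-module $W_{\e}$ with a continuous semi-linear action of $G_K$, and of a $G_K$-stable $\B^+_{\dR,E}$-lattice $W_{\dR}^+$ in $W_{\dR}=\BdR\otimes_{\Be}W_{\e}$ (see \cite{Ber08} and \cite{Nak09}). The group $G_K$ acts continuously on $\ol W=W_{\dR}^+/tW_{\dR}^+$. Put
\[
W_{\B}=\BHT\otimes_{\Cp}\ol W\quad\text{if }\B=\BHT,\qquad W_{\B}=\B\otimes_{\Be}W_{\e}\quad\text{otherwise}.
\]
This construction commutes with tensor products, duals and Schur functors. We say that $W$ is \emph{$\B$-admissible} if $W_{\B}$ is trivial. For $\BHT$ this is the usual Hodge-Tate condition: the invariants are computed coefficient by coefficient and form a finite-dimensional space, so they are those of $\Cp[t,t^{-1}]\otimes_{\Cp}\ol W$.

To \emph{enlarge $E$} means to replace $E$ by a finite extension $F$ and to apply $F\otimes_E-$ to all objects. This commutes with taking invariants, and so preserves admissibility.

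\subsection{Matrix algebras}

\begin{Lem}\label{split}
Let $X$ be a $\B_E$-representation of rank $d\geq1$ such that $\End(X)$ is trivial, and let $A=\End(X)^{G_K}$. After enlarging $E$, we have $R=E\times\dots\times E$ and $A\simeq\M_d(R)$ as $R$-algebras. If $a\in A$ has rank one in each factor $\M_d(E)$, then $aX$ is a direct summand of $X$ of rank one, and there is a $G_K$-equivariant isomorphism $X\simeq(aX)^d$.
\end{Lem}

\begin{proof}
The ring $R$ is a product of copies of $E$ once $E$ contains the conjugates of $K$. Write $A=\prod A_i$ accordingly, and let $C$ be a residue field of the $i$-th factor of $\B_E$. From $\B_E\otimes_RA=\End(X)$ we get $C\otimes_EA_i\simeq\M_d(C)$. Thus $A_i$ is a central simple $E$-algebra of degree $d$, and a finite extension of $E$ splits it.

The matrix units $e_{ij}\in\M_d(R)$ are $G_K$-equivariant endomorphisms of $X$, so $X=\bigoplus e_{ii}X\simeq(e_{11}X)^d$. Finally $a=\gamma e_{11}\gamma'$ for some $\gamma,\gamma'\in A^\times$, and then $aX=\gamma(e_{11}X)$.
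\end{proof}

\subsection{Valuations and stable lines}
In this paragraph, $\B$ is $\BHT$ or $\BdR$. Let $\Sigma$ be the set of embeddings $h:E\to\Qpbar$. We have $\B_E=\prod_{h\in\Sigma}\B$, so $X=W_{\B}$ is a direct sum of components $X_h$, and $g(X_h)=X_{gh}$ for $g\in G_K$. It contains the $G_K$-stable lattice $X^+=\BHT^+\otimes_{\Cp}\ol W$ or $X^+=W_{\dR}^+$, and $X^+/tX^+=\ol W$.

If all the components of $x\in X$ are non-zero, let $v(x)\in\Z^\Sigma$ be the family of their $t$-adic valuations with respect to $X^+$. Define $v$ on $\B_E^\times$ in the same way. Then
\[
v(bx)=v(b)+v(x)\qquad\text{and}\qquad v(g(x))=g(v(x)),
\]
where $G_K$ acts on $\Z^\Sigma$ by permuting $\Sigma$. When we enlarge $E$, elements of $\Z^\Sigma$ are pulled back along restriction of embeddings, which is compatible with $v$. If $y\in W_{\dR}$ and $v(y)=(k_h)_h$, the \emph{leading term} of $y$ is
\[
\gr(y)=\sum_h t^{k_h}\otimes(t^{-k_h}y_h \bmod t)\in\BHT\otimes_{\Cp}\ol W.
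\]
The map $\gr$ preserves $v$, and commutes with $G_K$ and with multiplication by $E^\times$.

\begin{Lem}\label{periods}
Let $k\in\Z^\Sigma$. After enlarging $E$, there is $b\in\BcrisE^\times$ such that $v(b)=k$ and $\varphi(b)\in E^\times b$.
\end{Lem}

\begin{proof}
We may assume that $E/\Qp$ is Galois. By (c), some product $b_0$ of integer powers of the $(1\otimes\sigma)(\omega)$, for $\sigma\in\Gal(E/\Qp)$, satisfies $v(b_0)=k$. As $G_E$ acts on $b_0$ through an $E$-valued character, it fixes $\varphi(b_0)/b_0$. This element thus lies in $(E_0\otimes_{\Qp}E)^\times=(E^\times)^s$, where $s=[E_0:\Qp]$ and $\varphi$ shifts the coordinates cyclically. Let $\lambda$ be an $s$-th root of the product of its coordinates. Any tuple with product $1$ has the form $c/\varphi(c)$, so $\varphi(b_0)/b_0=\lambda c/\varphi(c)$ for some $c\in(E_0\otimes_{\Qp}E(\lambda))^\times$. Then $b=cb_0$ satisfies $v(b)=k$ and $\varphi(b)=\lambda b$.
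\end{proof}

\begin{Lem}\label{line}
Let $W$ be a $B^{\otimes E}_{|K}$-pair. Suppose that $x\in W_{\e}$ has non-zero components in $W_{\dR}$ and that $\BeE\,x$ is $G_K$-stable. Let $k\in\Z^\Sigma$ be fixed by $G_K$. After enlarging $E$, there are $y\in\BcrisE^\times\,x$ and a character $\delta:G_K\to E^\times$ such that $v(y)=k$ and $g(y)=\delta(g)y$ for all $g\in G_K$.
\end{Lem}

\begin{proof}
Take $b$ as in lemma \ref{periods} with $v(b)=k-v(x)$, and put $y=bx$. Since $\varphi$ fixes $g(b)/b$, we have $g(y)=\delta(g)y$ with $\delta(g)\in\BeE$. Moreover $v(\delta(g))=g(k)-k=0$, so
\[
\delta(g)\in\BeE\cap\B^+_{\dR,E}=E.
\]
Hence $\delta$ is a homomorphism $G_K\to E^\times$. It is continuous because it gives the action of $G_K$ on $\gr(y)$, a non-zero vector in a finite sum of Tate twists of $\ol W$.
\end{proof}

\section{$B$-pairs with admissible endomorphisms}

\subsection{Hodge-Tate and de Rham $B$-pairs}

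\begin{Thm}\label{enddR}
Let $\B$ be $\BHT$ or $\BdR$. Suppose that $W$ is a non-zero $B^{\otimes E}_{|K}$-pair and that $\End(W)$ is $\B$-admissible. Then $W(\mu^{-1})$ is $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{Thm}

\begin{proof}
Apply lemma \ref{split} to $X=W_{\B}$. Since $\B_E$ is a product of fields, $e_{11}X$ has a generator $x_1$ with $v(x_1)=0$. The vectors $x_i=e_{i1}x_1$ form a basis of $X$, and
\[
g(x_i)=c_gx_i\qquad(g\in G_K,\ 1\leq i\leq d),
\]
where $c_g\in\B_E^\times$ does not depend on $i$ and $v(c_g)=0$.

The vector $z=x_1\wedge\dots\wedge x_d$ satisfies $g(z)=c_g^dz$, so $v(z)$ is fixed by $G_K$. Apply lemma \ref{line} to a basis of $\det W_{\e}$ and to $k=v(z)$, and take the leading term if $\B=\BHT$. We obtain $y\in\det X$ with $v(y)=v(z)$, on which $G_K$ acts by a character $\delta$. By Hensel's lemma every unit of $\B_E^+$ is a $d$-th power, so $y=w^dz$ with $v(w)=0$. Replacing each $x_i$ by $wx_i$, we may assume that $z=y$. Then
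\[
c_g^d=\delta(g)\qquad(g\in G_K).
\]

The homomorphism $s\mapsto\exp(\frac1d\log s)$, defined on a small open subgroup of $\mathcal{O}_E^\times$, extends to a homomorphism $\mathcal{O}_E^\times\to\Qpbar^\times$ because $\Qpbar^\times$ is divisible. As the subgroup is open and of finite index, the extension is continuous and takes its values in a finite extension of $E$. Composing it with $\delta$ and enlarging $E$, we get a character $\mu:G_K\to E^\times$ such that $\mu^d=\delta$ near $1$.

For $g$ near $1$, the element $c_g/\mu(g)$ is thus a $d$-th root of unity in $\B_E^+$. These roots are finite in number and distinct modulo $t$. The map $g\mapsto c_g\bmod t$ is continuous, since it gives the action on the image of $x_1$ in $\ol W$. Therefore $c_g=\mu(g)$ on $G_L$, for some finite Galois extension $L/K$, and $X(\mu^{-1})$ is generated by its $G_L$-invariants. Since $L\subset\B$, these invariants form an $L$-vector space with a semi-linear action of $\Gal(L/K)$. By Hilbert's theorem 90, it is spanned by $G_K$-invariants. Hence $X(\mu^{-1})$ is trivial.
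\end{proof}

\subsection{Semi-stable and crystalline $B$-pairs}

\begin{Thm}\label{endst}
Let $\B$ be $\Bst$ or $\Bcris$. Suppose that $W$ is a non-zero $B^{\otimes E}_{|K}$-pair and that $\End(W)$ is $\B$-admissible. Then $W(\mu^{-1})$ is $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{Thm}

\begin{proof}
Let $X=W_{\B}$. The operators $\varphi$ and $N$ act on $\End(X)=\B\otimes_{\Be}\End(W_{\e})$ through $\B$, with $N=0$ if $\B=\Bcris$. They preserve $A=\End(X)^{G_K}$, and
\[
\End(X)^{\varphi=1,N=0}=\End(W_{\e}).
\]
Put $f=[K_0:\Qp]$ and $q=p^f$. By lemma \ref{split}, we may assume that $A=\prod_{i\in\Z/f\Z}A_i$ with $A_i\simeq\M_d(E)$. The operator $N$ is $R$-linear, so it preserves each $A_i$. The ring homomorphism $\varphi$ permutes the factors of $R=K_0\otimes_{\Qp}E$ cyclically. With a suitable numbering, it induces $E$-algebra homomorphisms $A_i\to A_{i+1}$. By the Skolem-Noether theorem these are isomorphisms which preserve ranks, and $\varphi^f$ acts on $A_0$ as conjugation by some $\Phi\in\GL_d(E)$. Enlarge $E$ so that it contains the eigenvalues of $\Phi$.

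The eigenvalues of $\varphi^f$ on $A_0$ are the ratios $\alpha/\beta$ of eigenvalues of $\Phi$. Each of them has an eigenvector of rank one, namely the product of a column eigenvector of $\Phi$ for $\alpha$ and a row eigenvector of $\Phi$ for $\beta$. Since $1$ is such a ratio, there is a largest integer $m$ for which $q^{-m}$ is one. Choose $a_0\in A_0$ of rank one with $\varphi^f(a_0)=q^{-m}a_0$. The relation $N\varphi=p\varphi N$ gives $\varphi^f(Na_0)=q^{-m-1}Na_0$, so $Na_0=0$ by maximality of $m$. The element
\[
a=\sum_{i=0}^{f-1}p^{im}\varphi^i(a_0)\in A
\]
has rank one in each $A_i$, and satisfies $\varphi(a)=p^{-m}a$ and $Na=0$. Hence $t^ma\in\End(W_{\e})$.

By lemma \ref{split}, $aX$ is a direct summand of $X$ of rank one, so $a\neq0$ and $\Lambda^2a=0$. Thus $t^ma$ is a matrix of rank one over the domain $\BeE$. By (b), its image in $W_{\e}$ is generated by a single vector $x$. This image is $G_K$-stable, because $g(t^ma)=\chi(g)^mt^ma$. As $t$ is a unit of $\B$, the vector $x$ generates the summand $aX$, and in particular its components in $W_{\dR}=\BdR\otimes_{\B}X$ are non-zero.

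Lemma \ref{line}, with $k=0$, now gives a generator of $aX$ on which $G_K$ acts by a character $\mu$. Since $X\simeq(aX)^d$, the representation $X(\mu^{-1})$ is trivial.
\end{proof}

\section{Admissible tensor products and Schur $B$-pairs}

\subsection{Tensor products}

\begin{Thm}\label{tensor}
Suppose that the tensor product of two non-zero $B^{\otimes E}_{|K}$-pairs $W$ and $W'$ is $\B$-admissible. Then $W(\mu^{-1})$ and $W'(\mu)$ are $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{Thm}

\begin{proof}
Let $X=W_{\B}$ and $X'=W'_{\B}$. The representation $\End(X\otimes X')=\End(X)\otimes\End(X')$ is trivial, and $\Id\otimes\Tr$ maps it onto $\End(X)$ because $X'\neq0$. So $\End(X)$ is trivial. After enlarging $E$, theorem \ref{enddR} or \ref{endst} gives $\mu$ such that $X(\mu^{-1})$ is trivial. Then $X'(\mu)$ is trivial too, being a quotient of $X(\mu^{-1})^*\otimes(X\otimes X')$.
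\end{proof}

An $E$-linear representation $V$ of $G_K$ is $\B$-admissible exactly when the pair $(\Be\otimes_{\Qp}V,\BdR^+\otimes_{\Qp}V)$ is, and the formation of this pair commutes with twists, tensor products and Schur functors.

\begin{Cor}
If $V$ and $V'$ are non-zero $E$-linear representations of $G_K$ with $V\otimes_EV'$ $\B$-admissible, then $V(\mu^{-1})$ and $V'(\mu)$ are $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{Cor}

\subsection{Schur $B$-pairs}
We need two facts from \cite[chapter 8]{Ful97}. First, $\Schur^u$ commutes with extension of scalars. Second, for $d\geq r$, the algebraic representation $\rho$ of $\GL_d$ on $S=\Schur^u(\Q^d)$ contains a non-zero vector of weight $(u_1,\dots,u_d)$, where $u_i=0$ for $i>r$. For such $d$, the condition $d\geq r(u)$ says exactly that $u_1\neq u_d$.

\begin{Lem}\label{schurlem}
If $X$ is a $\B_E$-representation of rank $d\geq r(u)$, then $\End(X)$ is a quotient of $\End(\Schur^u(X))$.
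\end{Lem}

\begin{proof}
The derivative $\rho':\M_d(\Q)\to\End(S)$ of $\rho$ is equivariant for the actions of $\GL_d$ by conjugation. Its source is the sum of the two non-isomorphic irreducible representations $\Q\cdot\Id$ and $\mathfrak{sl}_d$. On a vector of weight $(u_1,\dots,u_d)$, the operator $\rho'(\Id)$ acts by $\sum u_i\neq0$, and $\rho'(\diag(1,0,\dots,0,-1))$ acts by $u_1-u_d\neq0$. Hence $\rho'$ is injective. Algebraic representations of $\GL_d$ over $\Q$ are semi-simple, so $\rho'$ has a $\GL_d$-equivariant left inverse $\pi$.

A basis of $X$ identifies $X$ with $\B_E\otimes_{\Q}\Q^d$ and $\Schur^u(X)$ with $\B_E\otimes_{\Q}S$. If $g\in G_K$ acts on the former by $U_g\circ(g\otimes1)$, with $U_g\in\GL_d(\B_E)$, then it acts on the latter by $\rho(U_g)\circ(g\otimes1)$. The surjection $1\otimes\pi:\End(\Schur^u(X))\to\End(X)$ therefore commutes with $G_K$.
\end{proof}

\begin{Thm}\label{schur}
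Suppose that $W$ is a $B^{\otimes E}_{|K}$-pair of rank at least $r(u)$ and that $\Schur^u(W)$ is $\B$-admissible. Then $W(\mu^{-1})$ is $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{Thm}

\begin{proof}
The representation $\End(\Schur^u(W_{\B}))$ is trivial, hence so is $\End(W_{\B})$ by lemma \ref{schurlem}. Apply theorem \ref{enddR} or \ref{endst}.
\end{proof}

\begin{Cor}
If $V$ is an $E$-linear representation of $G_K$ of dimension at least $r(u)$ with $\Schur^u(V)$ $\B$-admissible, then $V(\mu^{-1})$ is $\B$-admissible for some character $\mu:G_K\to F^\times$, with $F/E$ finite.
\end{Cor}

\end{document}
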